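# L¹ stability of planar viscous shocks in every dimension, for homogeneous and periodic fluxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every planar viscous shock of a scalar conservation law on $\mathbb R^N$ attracts all integrable perturbations of zero mass. This extends the one-dimensional theorem of Freistühler and Serre to every dimension. There is no smallness, localization or convexity assumption, and the shock may be characteristic. For space-periodic fluxes, we show that a shock exists in a given direction, rational or not, exactly when the homogenized flux satisfies the Rankine–Hugoniot and strict Oleinik conditions. The stability theorem holds for all moving pulsating shocks. For $N\ge2$, every integrable perturbation is asymptotic in $L^1$ to a solution of the linearized equation. For Lax shocks this is a Gaussian wave along the front.

## 1. Introduction

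We study
$$\partial_tu+\operatorname{div}A(x,u)=\Delta u,\qquad x\in\mathbb R^N,\qquad A\in C^\infty(\mathbb T^N\times\mathbb R;\mathbb R^N).\tag{1}$$
The flux is *homogeneous* if $A=f(u)$.

### Previous results

*Homogeneous flux.* For $N=1$, Freistühler and Serre [FS], following Osher and Ralston [OR], proved that every viscous shock attracts every $L^1$ perturbation, up to the shift fixed by the mass.

On $\mathbb R^N$ with $N\ge2$, Goodman [G] proved the stability of weak shocks under small perturbations. Goodman–Miller [GM] and Hoff–Zumbrun [HZ] described how small localized perturbations diffuse along a non-characteristic shock; in [HZ] its amplitude is arbitrary. Nishikawa [N] allowed characteristic shocks, for small perturbations in two dimensions without transverse flux. Kang, Vasseur and Wang [KVW] treated perturbations that are small in $L^2$. Shi and Wang [SW] treated a class of large perturbations in two dimensions.

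General large perturbations have been handled when the cross-section is compact [KM, DK, KO]. The whole space is different: two shifts of a shock are at infinite $L^1$ distance, and orbits need not be precompact in $L^1$.

*Periodic flux.* Dalibard proved the $L^1$ stability of periodic steady states [D11] and, with [D10], that of standing shocks for $N=1$. Dalibard and Kang [DK] constructed standing shocks in the coordinate directions. They proved stability on $\mathbb R\times\mathbb T^{N-1}$ for data lying between the end states, and explicitly left other directions aside. Cai, Liu and Mei [CLM] recently treated small perturbations of travelling fronts in a shear flow in a strip.

### Results

Fix a unit vector $\nu$ and a speed $c$, and put $s=x\cdot\nu-ct$. Let $\Pi$ be the orthogonal projection onto $\nu^\perp$. For a positive definite symmetric matrix $\Sigma$ on $\nu^\perp$, let $G_\Sigma(t,y)$ be the fundamental solution of $\partial_tG=\operatorname{div}_y(\Sigma\nabla_yG)$.

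**Theorem 1 (homogeneous flux).** *Let $N\geq2$ and $A=f(u)$. Let $U=\phi(s)$ be a solution with finite limits $\phi(\pm\infty)=u_\pm$, where $u_-\neq u_+$. Let $u$ be a solution with $u(0)-U(0)\in L^1(\mathbb R^N)$, and put $M=\int(u(0)-U(0))$. Then*
$$\lim_{t\to\infty}\|u(t)-U(t)\|_{1}=|M|.$$
*If moreover $\nu\cdot f'(u_+)<c<\nu\cdot f'(u_-)$, then*
$$\Big\|u(t)-U(t)-\frac{M\,\phi'(s)}{u_+-u_-}\,G_\Sigma\big(t,\Pi(x-\sigma t)\big)\Big\|_1\to0 .$$
*Here $\sigma=\frac{f(u_-)-f(u_+)}{u_--u_+}$ and, with $F(u)=f(u)-f(u_+)-\sigma(u-u_+)$,*
$$\Sigma\xi\cdot\xi=|\xi|^2+\frac1{u_--u_+}\int_{u_+}^{u_-}\Big(\frac{\xi\cdot F(u)}{\nu\cdot F(u)}\Big)^2du,\qquad \xi\in\nu^\perp .\tag{2}$$

As usual, solutions with unbounded data are defined by $L^1$ continuity.

Now let $A$ be periodic, and write $\langle\cdot\rangle$ for the mean over $\mathbb T^N$. Let $v_\pm$ be periodic steady states with means $p_+<p_-$. The opposite order reduces to this one by $u\mapsto-u$. Each $p\in[p_+,p_-]$ is the mean of a unique periodic steady state $v_p$ (see §2). Set
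$$\bar A(p)=\langle A(\cdot,v_p)\rangle,\qquad g(p)=\nu\cdot\bar A(p)-cp .$$

A *planar shock* is a bounded solution $U$ on $\mathbb R\times\mathbb R^N$ such that $U-v_\pm\to0$ uniformly as $s\to\pm\infty$. For $c\ne0$, it is *pulsating* if it is invariant under the space-time lattice
$$\Lambda=\{(k\cdot\nu/c,\;k):k\in\mathbb Z^N\}\subset\{s=0\}.$$
We write $U_\lambda(t,x)=U(t+\lambda,x)$.

**Theorem 2 (existence and uniqueness).** *For any $\nu$ and $c$, a planar shock exists if and only if*
$$g(p)<g(p_-)=g(p_+)\qquad\text{for all }p\in(p_+,p_-).\tag{3}$$
*If $c=0$, it can be chosen stationary. If $c\ne0$, it can be chosen pulsating. The pulsating shock is unique up to a time shift, and $c\,\partial_tU>0$.*

For a pulsating shock, define
$$b=\partial_uA(x,U),\qquad \mathcal L\varphi=\partial_t\varphi+\operatorname{div}(b\varphi)-\Delta\varphi .$$
Let $\Gamma$ solve $\mathcal L\Gamma=0$, with $\Gamma(0)$ any probability density.

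**Theorem 3 (stability).** *Let $U$ be a pulsating shock, with $c\neq0$. Let $u$ be a bounded solution on $[0,\infty)\times\mathbb R^N$ with $u(0)-U(0)\in L^1$, and put $M=\int(u(0)-U(0))$.*

1. *If $N\ge2$, then $\|u(t)-U(t)-M\Gamma(t)\|_1\to0$ and $\|u(t)-U(t)\|_\infty\to0$. In particular, $\|u(t)-U(t)\|_1\to|M|$.*
2. *If $N=1$, then $\|u(t)-U_\lambda(t)\|_1\to0$, where $\lambda=M/(c(p_--p_+))$.*

**Theorem 4 (diffusion wave).** *In Theorem 3, let $N\ge2$ and assume the Lax inequalities $\nu\cdot\bar A'(p_+)<c<\nu\cdot\bar A'(p_-)$. Put $\sigma=\frac{\bar A(p_-)-\bar A(p_+)}{p_--p_+}$. Then*
$$\Big\|u(t)-U(t)-\frac{M\,\partial_tU}{c\,(p_--p_+)}\,G_\Sigma\big(t,\Pi(x-\sigma t)\big)\Big\|_1\to0,$$
*where $\Sigma$ is the positive definite matrix given by (14).*

If $A$ is homogeneous, or satisfies the growth hypotheses of [D11], every perturbation in $L^1\cap L^\infty$ gives a bounded solution. This follows by comparison with perturbations of $v_\pm$. The $L^1$ conclusions then extend by contraction to all integrable perturbations.

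To my knowledge, Theorem 1 is new in every dimension $N\ge2$. For periodic fluxes, Theorem 2 extends the existence results of [D10, DK] to all speeds and directions, and Theorems 3 and 4 are new. One case is not treated: stability on $\mathbb R^N$, $N\geq 2$, of shocks with speed exactly zero when $A$ depends on $x$.

### Method

The stability proof has three steps.

1. The linearized flow forgets everything except mass. We prove this with a Liouville argument in the style of Choquet–Deny [CD] and Lyons–Sullivan [LS]. No spectral gap is needed.
2. For a solution between two nearby shifts of $U$, we write $u=U(t+h,x)$ and use $t+h$ as the time variable. The equation becomes the linearized one, with a source quadratic in the derivatives of $h$. An exact dissipation identity makes this source integrable in space-time, so no decay rate is needed.
3. A large perturbation is cut into thin layers between shifts of $U$, and step 2 is applied to each layer.

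Space-dependent shifts appear in [G, KVW], and implicitly defined phases are used for periodic waves in [JZ]. The existence proof combines elliptic regularization, as in [BH], with the truncation and flux argument of [DK].

## 2. Preliminaries

Theorems 2–4 concern bounded solutions. We may therefore multiply $A$ by a cutoff and **assume that $A$ has compact support in $u$**. Large constants are then solutions, so bounded data give bounded solutions. We use standard elliptic and parabolic estimates, and the following facts. We write $w^+=\max(w,0)$.

**(F1)** Bounded distributional solutions are smooth. At a fixed positive distance from the initial time, their derivatives are bounded in terms of $A$ and the sup norm. The difference $w=u-\tilde u$ of two solutions satisfies
$$\partial_tw+\operatorname{div}(aw)=\Delta w,\qquad a=\int_0^1\partial_uA(x,\tilde u+\theta w)\,d\theta .\tag{4}$$
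Hence comparison holds, $\|w^+(t)\|_1$ and $\|w(t)\|_1$ are nonincreasing, and $\int w$ is conserved if $w$ is integrable.

**(F2)** ([D06]; see also [DK].) For each $p\in\mathbb R$ there is a unique periodic steady state $v_p$ of mean $p$, and it is strictly increasing in $p$. It is smooth in $p$ by the implicit function theorem, and $v_p\equiv p$ for large $|p|$. For $p\in[p_+,p_-]$ it does not depend on the cutoff.

**(F3)** ([D11, Theorem 1], for zero mass.) If $u(0)-v_p\in L^1(\mathbb R^N)$ has integral zero, then $\|u(t)-v_p\|_1\to0$. A smooth flux with compact support in $u$ satisfies the hypotheses of that theorem.

The substitution $(u,\nu,c)\mapsto(-u,-\nu,-c)$ preserves the ordering $p_+<p_-$ and all the statements. So **when $c\ne0$ we assume $c>0$**.

## 3. Proof of Theorem 2

### 3.1 Necessity and uniqueness

Let $u,\tilde u$ be bounded entire solutions with $u-v_{q_\pm}\to0$ and $\tilde u-v_{\tilde q_\pm}\to0$ uniformly as $s\to\pm\infty$. Put $w=u-\tilde u$. By Kato's inequality,
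$$\mu=\Delta w^+-\partial_tw^+-\operatorname{div}(aw^+)$$
is a nonnegative measure on $\mathbb R^{1+N}$. Put $Q_\pm=g(\max(q_\pm,\tilde q_\pm))-g(\tilde q_\pm)$.

**Lemma 5.**

*(a) If $\mu=0$, then $Q_-=Q_+$, and either $w>0$ everywhere or $w\le0$ everywhere.*

*(b) If there are $r,\mu_0>0$ such that $\mu(B_r(z))\ge\mu_0$ for all $z\in\{s=0\}$, then $Q_->Q_+$.*

*Proof.* Take $0\le\zeta\in C_c^\infty(\mathbb R^{1+N})$ equal to $1$ near the origin. Then
$$R^{-N}\!\int\zeta(z/R)\,d\mu(z)=\int\big[w^+(Rz)\,\partial_t\zeta+(aw^+)(Rz)\cdot\nabla\zeta\big]dz+O(1/R).$$
Note that $aw^+=A(x,\max(u,\tilde u))-A(x,\tilde u)$. On $\{\pm s>0\}$, periodic averaging shows that $w^+(R\,\cdot)$ and $(aw^+)(R\,\cdot)$ converge weakly to $(q_\pm-\tilde q_\pm)^+$ and $\bar A(\max(q_\pm,\tilde q_\pm))-\bar A(\tilde q_\pm)$. Hence
$$\lim_{R\to\infty}R^{-N}\!\int\zeta(z/R)\,d\mu=(Q_--Q_+)\int_{\mathbb R}\int_{\nu^\perp}\zeta(t,ct\nu+y)\,dy\,dt .$$
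This gives the first claim in (a). It also gives (b), since the set $\{\zeta(\cdot/R)=1\}$ contains at least a constant times $R^N$ disjoint balls of radius $r$ centred on $\{s=0\}$.

If $\mu=0$, then $w^+$ is a bounded nonnegative solution of the linear equation in (4). If it vanishes at one point, it vanishes at all earlier times by the strong maximum principle, and at all later times by uniqueness. ∎

**Necessity of (3).** Apply the lemma to a planar shock $U$ and to $v_p$. For very negative $p$ we have $U>v_p$. Then $\mu=0$, so $g(p_-)=g(p_+)$.

For $p\in(p_+,p_-)$ we have $Q_--Q_+=g(p_-)-g(p)$, so it suffices to check the hypothesis of (b). If it fails, there are points $z_n\in\{s=0\}$ with $\mu(B_n(z_n))\to0$. Translate $U$ by points of $\mathbb R\times\mathbb Z^N$ at bounded distance from $z_n$. A subsequence converges locally uniformly to a planar shock $U^\infty$ with the same end states, and the measure associated with $U^\infty-v_p$ is zero. But $U^\infty-v_p$ takes both signs, contradicting (a).

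**Uniqueness and monotonicity.** Let $U,\tilde U$ be pulsating shocks. Then $Q_\pm=0$, and $\mu$ is invariant under $\Lambda$, which is cocompact in $\{s=0\}$. By (b), $\mu=0$. Applying (a) in both orders shows that $U$ and $\tilde U$ are strictly ordered or identical.

For $\lambda\neq0$, the shocks $U$ and $U_\lambda$ are not identical, because $U(t,x)\to v_\mp(x)$ as $t\to\pm\infty$. So $t\mapsto U(t,x)$ is injective, and it increases from $v_+(x)$ to $v_-(x)$. Since $\mathcal L(\partial_tU)=0$, the strong maximum principle gives $\partial_tU>0$. The same holds for $\tilde U$. Choosing $\lambda$ with $\tilde U(0,0)=U(\lambda,0)$ gives $\tilde U=U_\lambda$.

### 3.2 Existence

Assume (3). Put $K_0=g(p_\pm)$ and fix $p_*\in(p_+,p_-)$. In this subsection $s$ and $x$ are independent variables, and $D=\nabla_x+\nu\,\partial_s$. For $0<\varepsilon\le1$, consider on $(-R,R)\times\mathbb T^N$ the uniformly elliptic problem
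$$-c\,\partial_s\Phi+D\cdot A(x,\Phi)=D\cdot D\Phi+\varepsilon\,\partial_s^2\Phi,\qquad \Phi(\pm R,\cdot)=v_\pm .\tag{5}$$

**Step 1: finite $R$.** Since $A$ is bounded, the Lax–Milgram and Schauder fixed point theorems give a solution, which is smooth. Every $v_p$ solves the equation in (5). By the strong maximum principle, the smallest $v_p$ above $\Phi$ and the largest below it can touch $\Phi$ only on the boundary. So $v_+<\Phi<v_-$ in the interior.

Next we slide, as in [BN]. The inequality $\Phi(s+\lambda,x)<\Phi(s,x)$ on $[-R,R-\lambda]\times\mathbb T^N$ holds for $\lambda$ near $2R$. It holds on the boundary of this set for every $\lambda\in(0,2R)$. The strong maximum principle excludes a first interior contact as $\lambda$ decreases. Hence $\partial_s\Phi\le0$.

Put $\bar\Phi(s)=\langle\Phi(s,\cdot)\rangle$. Averaging (5) gives a constant $K$ such that
$$\nu\cdot\langle A(\cdot,\Phi)\rangle-c\,\bar\Phi-(1+\varepsilon)\bar\Phi'=K.\tag{6}$$
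Evaluating at $s=-R$ gives $K\ge K_0$.

**Step 2: $R\to\infty$.** Translate in $s$ so that $\bar\Phi(0)=p_*$. By elliptic estimates up to the boundary, a subsequence converges to a monotone solution on $I\times\mathbb T^N$, where $I$ is an unbounded interval. The limit satisfies (6) with some $K\ge K_0$, and it satisfies the boundary condition at a finite end of $I$, if there is one.

At an infinite end, $\Phi$ converges to some $v_p$ with $p\in[p_+,p_-]$ and $g(p)=K$. By (3), $K=K_0$. At a finite end, (6) would now give $\bar\Phi'=0$. This contradicts Hopf's lemma for $v_--\Phi$ or $\Phi-v_+$. So $I=\mathbb R$.

**Step 3: $\varepsilon\to0$.** We have $\int|\partial_s\Phi|\le p_--p_+$. Testing (5) with $\zeta(s)^2\Phi$, for a cutoff $\zeta$, bounds $D\Phi$ in $L^2_{\rm loc}$ uniformly in $\varepsilon$. So $\Phi$ is bounded in $W^{1,1}_{\rm loc}$, and a subsequence converges in $L^1_{\rm loc}$. By (6), $\bar\Phi$ is uniformly Lipschitz, so the normalization $\bar\Phi(0)=p_*$ survives.

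The limit is nonincreasing in $s$. It satisfies the equations in (5) and (6) in distributions, with $\varepsilon=0$ and $K=K_0$. Its limits in $L^1(\mathbb T^N)$ as $s\to\pm\infty$ are therefore steady states $v_p$ with $g(p)=K_0$. By (3) and the normalization, they are $v_\pm$.

If $c\ne0$, then $U(t,x)=\Phi(x\cdot\nu-ct,x)$ is a bounded $\Lambda$-invariant distributional solution of (1). By (F1), $\Phi$ is Lipschitz, so its limits are uniform.

If $c=0$, then for almost every $\lambda$ the function $V^\lambda(x)=\Phi(x\cdot\nu+\lambda,x)$ is a bounded steady state, and hence Lipschitz. Monotonicity in $\lambda$ gives
$$\int_{k+[0,1]^N}(V^\lambda-v_+)\le\int_{\lambda-1}^{\lambda}\int_{[0,1]^N}\big(\Phi(x\cdot\nu+k\cdot\nu+\lambda',x)-v_+\big)\,dx\,d\lambda'$$
for $k\in\mathbb Z^N$. The right side tends to zero as $k\cdot\nu\to+\infty$, so $V^\lambda-v_+\to0$ uniformly. The other end is similar. ∎

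## 4. The linearized equation

From now on $U$ is a pulsating shock, $c>0$, and $m=\partial_tU$. Thus $m>0$ and $\mathcal Lm=0$. The symbol $\partial^j$ denotes space-time derivatives of order $j$.

**Lemma 6.** *For $z,z'\in\mathbb R^{1+N}$ with $|z-z'|\le r$, we have $m(z')\le C_r\,m(z)$. Moreover $|\partial^jm|\le C_j\,m$.*

*Proof.* Fix $\gamma\in\Lambda$ with time component at least $r+1$. The parabolic Harnack inequality gives $m(z')\le C_rm(z+\gamma)=C_rm(z)$. Interior estimates then give the second claim. ∎

Let $\mathcal M=\mathbb R^{1+N}/\Lambda$, with Lebesgue measure. The map $(t,x)\mapsto(s,x)$ identifies $\mathcal M$ with $\mathbb R\times\mathbb T^N$. Integrating in $t$ over the fundamental domain $\mathbb R\times[0,1)^N$ gives
$$\int_{\mathcal M}m=p_--p_+,\qquad \int_{\mathcal M}b\,m=\bar A(p_-)-\bar A(p_+).\tag{7}$$
Let $\pi$ be the probability measure on $\mathcal M$ with density $m/(p_--p_+)$.

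Let $P_{t,t'}$ be the solution operator of $\mathcal L\varphi=0$ from time $t$ to time $t'>t$. Its kernel $Z(t,x;t',x')$ is positive and has integral $1$ in $x'$. Define
$$T_\theta\psi(t,x)=\int Z(t,x;t+\theta,x')\,\psi(t+\theta,x')\,dx' .$$
This is a Markov semigroup with generator
$$\mathcal G=\partial_t+b\cdot\nabla+\Delta=-\mathcal L^* .$$
It commutes with $\Lambda$, so it acts on functions on $\mathcal M$. Since $m$ is a bounded solution, $P_{t,t'}m(t)=m(t')$. Unfolding the integral over $\mathcal M$ then gives $\int T_\theta\psi\,d\pi=\int\psi\,d\pi$ for bounded $\psi$ on $\mathcal M$.

**Lemma 7.** *Every bounded solution of $\mathcal G\psi=0$ on $\mathbb R^{1+N}$ is constant.*

*Proof.* First let $\Theta$ be bounded, continuous and $\Lambda$-invariant, with $\Theta\le T_\theta\Theta$ for all $\theta>0$. We claim that $\Theta$ is constant. We may assume $\Theta\ge0$. Then
$$\Theta^2\le(T_\theta\Theta)^2\le T_\theta(\Theta^2),$$
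and the two outer terms have the same $\pi$-integral. So both inequalities are equalities. Since $Z>0$, the second equality shows that $\Theta$ depends only on $t$. The first then shows that it is constant.

Now fix $\gamma_0\in\Lambda$ with positive time component. Put $\chi=\psi(\cdot+\gamma_0)-\psi$ and $S=\sup\chi$. The function $\chi$ is Lipschitz and satisfies $T_\theta\chi=\chi$. So the claim applies to $\Theta=\sup_{\gamma\in\Lambda}\chi(\cdot+\gamma)$, and gives $\Theta\equiv S$. Hence there are $\gamma_n\in\Lambda$ with $\chi(\gamma_n)\to S$.

Along a subsequence, $\psi(\cdot+\gamma_n)$ converges locally uniformly to a bounded solution $\psi_\infty$. The solution $\psi_\infty(\cdot+\gamma_0)-\psi_\infty$ attains its supremum $S$ at the origin, so it equals $S$ for $t\ge0$. Thus $\psi_\infty(j\gamma_0)-\psi_\infty(0)=jS$ for all $j\geq1$, which forces $S=0$.

The same argument for $-\psi$ gives $\chi=0$. The elements $\gamma_0$ with positive time component generate $\Lambda$. So $\psi$ is $\Lambda$-invariant, and it is constant by the claim. ∎

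**Proposition 8.**

*(a) For $\varphi\in L^1$ and $r\in\mathbb R$, $\|P_{r,t}\varphi-(\int\varphi)\,\Gamma(t)\|_1\to0$ as $t\to\infty$.*

*(b) Let $W$ be smooth and bounded, with bounded derivatives, on $\{t\ge T\}$. Suppose that $W(T)\in L^1$ and $\mathcal LW\in L^1((T,\infty)\times\mathbb R^N)$. Then $M'=\lim_{t\to\infty}\int W(t)$ exists, and $\|W(t)-M'\Gamma(t)\|_1\to0$.*

*(c) If $N\ge2$, then $\|(\Gamma(t)-\eta\,m(t))^+\|_1\to0$ for every $\eta>0$.*

*Proof.* (a) By linearity it suffices to treat $\int\varphi=0$. Let $\psi_n$ solve $\mathcal G\psi_n=0$ for $t<n$, with $\psi_n(n)=\operatorname{sgn}P_{r,n}\varphi$. Then $|\psi_n|\le1$ and $\|P_{r,n}\varphi\|_1=\int\varphi\,\psi_n(r)$. A subsequence of $\psi_n$ converges locally uniformly to a bounded entire solution, which is constant by Lemma 7. So the nonincreasing quantity $\|P_{r,t}\varphi\|_1$ tends to zero.

(b) Apply (a) and dominated convergence to Duhamel's formula
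$$W(t)=P_{T,t}W(T)+\int_T^tP_{r,t}(\mathcal LW)(r)\,dr .$$

(c) By $\Lambda$-invariance, $m$ has a positive lower bound on $\{|s|\le1\}$. Since $N\ge2$, it follows that $\int m(0,x)\,dx=\infty$. Choose a probability density $\varphi\le\eta\,m(0)$. Then $P_{0,t}\varphi\le\eta\,m(t)$, and (a) gives the claim. ∎

## 5. Proof of Theorem 3

### 5.1 Solutions between two shifts

Call a solution $u$ on $\{t\ge t_0\}$ *$\delta$-trapped* if $U_{-\delta}\le u\le U_\delta$ and $w=u-U$ is integrable at time $t_0$. Since $m>0$, there is then a unique function $h$, smooth for $t>t_0$, such that
$$u(t,x)=U(t+h(t,x),x),\qquad |h|\le\delta .$$
Put $\Xi(t,x)=(t+h(t,x),x)$, and write $\widehat\varphi=\varphi\circ\Xi$. Define
$$\beta=b-2\nabla m/m,\qquad \kappa=\partial_tm/m,\qquad J=bm-\nabla m .$$
By Lemma 6, $\beta$ and $\kappa$ are bounded with all their derivatives. Also $|J|\le Cm$ and $\partial_tm+\operatorname{div}J=0$.

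Substituting $u=\widehat U$ into (1) gives
$$h_t+\widehat\beta\cdot\nabla h-\Delta h=\widehat\kappa\,|\nabla h|^2,\tag{8}$$
or equivalently
$$\widehat m\,h_t+\widehat J\cdot\nabla h=\operatorname{div}(\widehat m\nabla h).\tag{9}$$

**Lemma 9.** *Let $u$ be $\delta$-trapped, with $\delta\le L$. With constants depending on $L$ but not on $u$ or $\delta$,*
$$C^{-1}m|h|\le|w|\le Cm|h|,\qquad |\partial^jh|\le C_j\,\delta\quad\text{for }t\ge t_0+1.\tag{10}$$
*Moreover,*
$$\int_{t_0+2}^\infty\int_{\mathbb R^N}m\,\big(|\partial h|^2+|\partial^2h|^2\big)\,dx\,dt<\infty .\tag{11}$$

*Proof.* We have $w/m=Y(t,x,h)$, where
$$Y(t,x,r)=\int_0^r\frac{m(t+\lambda,x)}{m(t,x)}\,d\lambda .$$
By Lemma 6, for $|r|\le L$ all derivatives of $Y$ are bounded, $\partial_rY\ge1/C$, and the derivatives in $(t,x)$ alone are $O(|r|)$. This gives the first part of (10), and $|w|\le C\delta m$.

Interior estimates for (4), together with Lemma 6, give $|\partial^jw|\le C_j\delta m$ for $t\ge t_0+1$. Hence $|\partial^j(w/m)|\le C_j\delta$. Differentiating $Y(t,x,h)=w/m$ and using induction on $j$ gives the second part of (10).

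Next put
$$E=\int_0^h\lambda\,m(t+\lambda,x)\,d\lambda,\qquad q=\int_0^h\lambda\,J(t+\lambda,x)\,d\lambda .$$
Since $\partial_tm+\operatorname{div}J=0$, we have $\partial_tE+\operatorname{div}q=h(\widehat mh_t+\widehat J\cdot\nabla h)$. By (9),
$$\partial_tE+\operatorname{div}\big(q-h\,\widehat m\nabla h\big)=-\widehat m\,|\nabla h|^2 .$$
For $t\ge t_0+1$ we have $0\le E\le L|w|$ and $|q|+|h\,\widehat m\nabla h|\le C|w|$. Since $w(t)$ is bounded in $L^1$, we may integrate over $\mathbb R^N$. As $\widehat m$ is comparable to $m$, this yields
$$\int_{t_0+1}^\infty\int m\,|\nabla h|^2\le C\|w(t_0)\|_1 .$$

Finally, write (8) as $h_t=\Delta h-B\cdot\nabla h$, where $B=\widehat\beta-\widehat\kappa\nabla h$ is bounded with all derivatives. Then $\nabla h$ solves the linear system $(\partial_t-\Delta)\nabla h=-\nabla(B\cdot\nabla h)$. Interior estimates bound the $L^2$ norm of each derivative of $\nabla h$ on a unit space-time cube by the $L^2$ norm of $\nabla h$ on the doubled cube. The equation for $h$ gives the same bound for $h_t$ and $h_{tt}$. By Lemma 6, $m$ is comparable to a constant on each doubled cube. Multiplying the squared estimates by these constants and summing proves (11). ∎

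**Proposition 10.** *There are $\delta_0\in(0,1)$ and $C_0$ with the following property. If $u$ is $\delta$-trapped and $\delta\le\delta_0$, there are a function $W$ and a number $M'$ such that*
$$|w-W|\le C_0\,\delta\,|w|\quad\text{for }t\ge t_0+3,\qquad \|W(t)-M'\Gamma(t)\|_1\to0 .$$
*If $N\ge2$, then also, for every $\varepsilon>0$,*
$$\|(u-U_\varepsilon)^+(t)\|_1+\|(U_{-\varepsilon}-u)^+(t)\|_1\to0 .\tag{12}$$

*Proof.* Use Lemma 9 with $L=1$, and choose $\delta_0$ so that $|h_t|\le1/2$ for $t\geq t_0+1$. Then $\Xi$ maps $\{t>t_0+2\}$ diffeomorphically onto a set containing $\{t\ge t_0+3\}$. Its Jacobian is $1+h_t\in[\frac12,\frac32]$. Define
$$H=h\circ\Xi^{-1},\qquad W=mH .$$
The chain rule gives
$$\widehat{H_t}=\frac{h_t}{1+h_t},\qquad \widehat{\nabla H}=\frac{\nabla h}{1+h_t},\qquad 
\widehat{\Delta H}=\frac{\Delta h}{1+h_t}-\frac{2\nabla h\cdot\nabla h_t}{(1+h_t)^2}+\frac{|\nabla h|^2h_{tt}}{(1+h_t)^3}.$$
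Since $\mathcal Lm=0$, we have $\mathcal LW=m(H_t+\beta\cdot\nabla H-\Delta H)$. After composition with $\Xi$, the drift becomes $\widehat\beta$, which is exactly the drift in (8). Therefore
$$\widehat{\mathcal LW}=\widehat m\left[\frac{\widehat\kappa\,|\nabla h|^2}{1+h_t}+\frac{2\nabla h\cdot\nabla h_t}{(1+h_t)^2}-\frac{|\nabla h|^2h_{tt}}{(1+h_t)^3}\right].$$
By (10), the right side is bounded by $Cm(|\partial h|^2+|\partial^2h|^2)$. By (11), $\mathcal LW$ is integrable on $\{t\ge t_0+3\}$.

The identity $H(t,x)=h(t-H(t,x),x)$ gives $|H-h|\le|H|\sup|h_t|$. Hence $|H|\le2|h|$ and $|H-h|\le C\delta|h|$. Lemma 6 also gives $|w-mh|\le Cmh^2$. Together with (10), these yield $|w-W|\le C_0\delta|w|$. In particular $W(t)\in L^1$, and Proposition 8(b) proves the first claim.

Decrease $\delta_0$ so that $C_0\delta_0\le1/2$. Then $|w|\le2|W|$. If $N\ge2$, Proposition 8(c) gives $\|(|w|-\eta m)^+(t)\|_1\to0$ for every $\eta>0$. By Lemma 6, $|U_{\pm\varepsilon}-U|\ge\eta m$ for some $\eta=\eta(\varepsilon)>0$. This proves (12). ∎

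Time translation is a symmetry of (1). So Proposition 10 holds around every $U_\lambda$, with the same $\delta_0$.

### 5.2 Arbitrary perturbations

Let $u$ be as in Theorem 3, and put $w=u-U$. For $\lambda\ge0$, define
$$d_+(\lambda)=\lim_{t\to\infty}\|(u-U_\lambda)^+(t)\|_1,\qquad d_-(\lambda)=\lim_{t\to\infty}\|(U_{-\lambda}-u)^+(t)\|_1 .$$
By (F1) these limits exist and are finite. They are nonincreasing in $\lambda$.

For $\lambda<\lambda'$, the solution *clipped to $[\lambda,\lambda']$ at time $T$* is the solution $\tilde u$ on $\{t\geq T\}$ with
$$\tilde u(T)=\min\big(\max(u(T),U_\lambda(T)),\,U_{\lambda'}(T)\big).$$

**Step 1: $d_\pm(\lambda)\to0$ as $\lambda\to\infty$, for every $N\ge1$.** We use the comparison device of [FS]. The function $(u(0)-v_-)^+$ is integrable, while $(v_--u(0))^+$ has infinite integral. Choose $\rho$ with
$$0\le\rho\le(v_--u(0))^+,\qquad \int\rho=\int(u(0)-v_-)^+ .$$
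Then $\max(u(0),v_-)-\rho$ lies above $u(0)$ and is a zero-mass $L^1$ perturbation of $v_-$. By (F3) and comparison, $\|(u(t)-v_-)^+\|_1\to0$.

For each fixed $T$, dominated convergence gives
$$\lim_{\lambda\to\infty}d_+(\lambda)\le\lim_{\lambda\to\infty}\|(u-U_\lambda)^+(T)\|_1=\|(u(T)-v_-)^+\|_1 .$$
Now let $T\to\infty$. The argument for $d_-$ is symmetric, using $v_+$.

**Step 2: if $N\ge2$, then $d_\pm(\lambda)=0$ for all $\lambda>0$.** Fix $\lambda\ge0$, and let $\tilde u$ be clipped to $[\lambda,\lambda+\delta_0]$ at time $T$. Since $0\le\tilde u(T)-U_\lambda(T)\le|w(T)|$, this solution is $\delta_0$-trapped around $U_\lambda$. By (F1), for $t\ge T$,
$$\|(u-\tilde u)^+(t)\|_1\le\|(u-U_{\lambda+\delta_0})^+(T)\|_1 .$$
By (12), $\|(\tilde u-U_{\lambda+\varepsilon})^+(t)\|_1\to0$. Letting $t\to\infty$ and then $T\to\infty$ gives
$$d_+(\lambda+\varepsilon)\le d_+(\lambda+\delta_0)\qquad\text{for every }\varepsilon>0 .$$
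So $d_+$ is constant on $(\lambda,\lambda+\delta_0]$ for every $\lambda\geq0$, and hence on $(0,\infty)$. By Step 1 this constant is zero. The argument for $d_-$ is symmetric.

**Step 3: conclusion for $N\ge2$.** Let $0<\delta\le\delta_0$, and let $\tilde u$ be clipped to $[-\delta,\delta]$ at time $T$. By Step 2 and (F1), if $T$ is large then $\|u(t)-\tilde u(t)\|_1\le\delta$ for all $t\geq T$. Also $\|\tilde u(t)-U(t)\|_1\le\|w(0)\|_1$. Proposition 10 gives $M'$ such that
$$\limsup_{t\to\infty}\|w(t)-M'\Gamma(t)\|_1\le\delta\,(1+C_0\|w(0)\|_1).$$
Since $\int w(t)=M$ and $\int\Gamma(t)=1$, the same quantity bounds $|M-M'|$. Letting $\delta\to0$ proves $\|w(t)-M\Gamma(t)\|_1\to0$.

Step 2 also gives $\|(|w(t)|-\eta)^+\|_1\to0$ for every $\eta>0$. Since $w(t)$ is uniformly Lipschitz for $t\ge1$, it follows that $\|w(t)\|_\infty\to0$.

**Step 4: conclusion for $N=1$.** We may take $\nu=1$. The strip $[0,1/c)\times\mathbb R$ is a fundamental domain for $\Lambda$. So (7) and conservation of mass give $\int m(t,x)\,dx=c(p_--p_+)$, and hence
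$$\int(U_\lambda-U)\,dx=\lambda\,c\,(p_--p_+).$$
By invariance and Lemma 6, $m(t,ct+s)\le Cm(0,s)$ for all $t$.

Let $\varepsilon>0$. By Step 1, for large $L$ and $T$ the solution $\tilde u$ clipped to $[-L,L]$ at time $T$ stays within $\varepsilon$ of $u$ in $L^1$. Let $h$ be its phase. By (11), there are $t_n\to\infty$ with $\int m|\partial_xh|^2(t_n)\,dx\to0$. Along a subsequence, $h(t_n,ct_n+\cdot)$ therefore converges locally uniformly to a constant $\lambda_\varepsilon$.

Dominated convergence gives $\|\tilde u(t_n)-U_{\lambda_\varepsilon}(t_n)\|_1\to0$. By (F1), $\limsup_t\|u(t)-U_{\lambda_\varepsilon}(t)\|_1\le\varepsilon$. Comparing masses gives $\|U_{\lambda_\varepsilon}(t)-U_\lambda(t)\|_1\le\varepsilon$ for the $\lambda$ in the theorem. Let $\varepsilon\to0$. ∎

## 6. Proofs of Theorems 4 and 1

Assume the Lax inequalities. By Theorem 3, it remains to identify $\Gamma$. We use a two-scale expansion, as in [D11], with cell problems posed on $\mathcal M$.

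Let $\mathcal E$ be the space of smooth functions on $\mathcal M$ which, for some $\alpha>0$, are $O(e^{-\alpha|s|})$ together with all their derivatives.

**Lemma 11.**

*(a) We have $m\in\mathcal E$. If $\varphi\in\mathcal E$ and $\int_{\mathcal M}\varphi=0$, then $\mathcal L\chi=\varphi$ has a solution $\chi\in\mathcal E$.*

*(b) Let $\psi$ be bounded on $\mathcal M$ with all its derivatives, and let $\int\psi\,d\pi=0$. Then $\mathcal G\vartheta=-\psi$ has a solution on $\mathcal M$ which, with all its derivatives, is $O(e^{\alpha|s|})$ for every $\alpha>0$.*

*Proof.* Put $b_\pm=\partial_uA(x,v_\pm)$. The kernel of the adjoint of $\Delta+b_\pm\cdot\nabla$ on $\mathbb T^N$ is spanned by $\rho_\pm=\partial_pv_p|_{p=p_\pm}$. We have $\langle\rho_\pm\rangle=1$ and $\langle b_\pm\rho_\pm\rangle=\bar A'(p_\pm)$. So there are periodic functions $\omega_\pm$ with
$$\Delta\omega_\pm+b_\pm\cdot\nabla\omega_\pm=\nu\cdot(\bar A'(p_\pm)-b_\pm).$$
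Choose a smooth $\ell\ge0$ on $\mathcal M$ equal to $\pm(s+\omega_\pm)$ for large $\pm s$. Then
$$\mathcal G\ell\to\pm(\nu\cdot\bar A'(p_\pm)-c)<0\qquad\text{as }s\to\pm\infty .$$
For every small $\alpha>0$, the function $V=e^{\alpha\ell}$ therefore satisfies $\mathcal GV\le-\eta V+C$ for some $\eta>0$.

The Markov kernel $\mathcal K=\int_0^\infty e^{-\theta}T_\theta\,d\theta$ on $\mathcal M$ then satisfies $\mathcal KV\le(1+\eta)^{-1}V+C'$. Its density has a positive lower bound on each compact subset of $\mathcal M\times\mathcal M$, because $Z>0$ and $\Lambda$ contains arbitrarily large time shifts. The sublevel sets of $V$ are compact.

These are the drift and minorization hypotheses of Harris' theorem [HM]. It states that the invariant probability measure, here $\pi$, is unique, that $\int V\,d\pi<\infty$, and that for some $r<1$,
$$\Big|\mathcal K^n\psi-\int\psi\,d\pi\Big|\le C\,r^n\,V\,\sup\frac{|\psi|}{V}.$$
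The bound $\int V\,d\pi<\infty$ and Lemma 6 give $m\in\mathcal E$.

In (b), the series $\vartheta=\sum_{n\ge1}\mathcal K^n\psi$ converges and is $O(V)$ for every small $\alpha$. In (a), by duality, $\chi=\sum_{n\ge1}(\mathcal K^*)^n\varphi$ converges in $L^1(V\,dt\,dx)$ for small $\alpha$. Since $(1-\mathcal G)\mathcal K=I$ and $(1+\mathcal L)\mathcal K^*=I$ in distributions, these series solve the stated equations. Interior estimates give the pointwise bounds. ∎

**Proof of Theorem 4.** Let indices $i,j$ refer to an orthonormal basis of $\nu^\perp$, with summation over repeated indices. Put $y=\Pi(x-\sigma t)$ and $\mathcal B_i\chi=(b_i-\sigma_i)\chi-2\partial_i\chi$. For $\chi$ on $\mathcal M$ and $G=G(t,y)$,
$$\mathcal L(\chi G)=(\mathcal L\chi)\,G+(\mathcal B_i\chi)\,\partial_iG+\chi\,(\partial_tG-\Delta_yG).\tag{13}$$
By (7), $\int_{\mathcal M}\mathcal B_jm=0$. So we can solve $\mathcal L\chi_j=-\mathcal B_jm$ in $\mathcal E$. Define
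$$S_{ij}=\tfrac12(\mathcal B_i\chi_j+\mathcal B_j\chi_i),\qquad \Sigma_{ij}=\delta_{ij}-\frac1{p_--p_+}\int_{\mathcal M}S_{ij}.$$
With this choice we can also solve $\mathcal L\chi_{ij}=-S_{ij}-(\Sigma_{ij}-\delta_{ij})m$ in $\mathcal E$.

*Positivity of $\Sigma$.* For $\xi\in\nu^\perp$, let $\vartheta$ be any solution of $\mathcal G\vartheta=-\xi\cdot(b-\sigma)$ with the bounds of Lemma 11(b). Put $\chi=\xi_j\chi_j$. Integrating by parts on $\mathcal M$,
$$\int\xi_i\mathcal B_i\chi=-\int\chi\,\mathcal G\vartheta=\int\vartheta\,\mathcal L\chi=\int m\,\vartheta\,\mathcal G\vartheta-2\int m\,\xi\cdot\nabla\vartheta .$$
The identity $\int m\,\mathcal G(\vartheta^2)=0$ gives $\int m\,\vartheta\,\mathcal G\vartheta=-\int m|\nabla\vartheta|^2$. Therefore
$$\Sigma\xi\cdot\xi=\int_{\mathcal M}|\xi+\nabla\vartheta|^2\,d\pi .\tag{14}$$
Suppose this vanishes. Then $\xi\cdot(x-\sigma t)+\vartheta$ is annihilated by both $\nabla$ and $\mathcal G$, so it is constant. Invariance of $\vartheta$ gives $\xi\cdot k=(\xi\cdot\sigma)(k\cdot\nu)/c$ for all $k\in\mathbb Z^N$. So $\xi$ is parallel to $\nu$, and $\xi=0$.

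*The expansion.* Take $G=G_\Sigma$ and, for $t\ge1$, set
$$W=mG+\chi_j\,\partial_jG+\chi_{ij}\,\partial_{ij}G .$$
By (13), the terms of $\mathcal LW$ with at most two $y$-derivatives of $G$ cancel. The remaining terms are elements of $\mathcal E$ multiplied by third or fourth $y$-derivatives of $G$. Thus
$$\|\mathcal LW(t)\|_1=O(t^{-3/2}),\qquad \|(W-mG)(t)\|_1=O(t^{-1/2}).$$
By Proposition 8(b), $\|(mG)(t)-M'\Gamma(t)\|_1\to0$, where $M'=\lim\int mG\,dx$.

It remains to compute $M'$. In the coordinates $(t,y)$, the lattice $\Lambda$ has covolume $1/c$. The function $\mathbf 1_{[T,2T]}(t)\,G(t,y)$ has integral $T$, so its Riemann sum over any translate of $\Lambda$ is $cT+o(T)$, uniformly in the translate. Hence
$$M'=\lim_{T\to\infty}\frac1T\int_T^{2T}\!\!\int mG\,dx\,dt=c\int_{\mathcal M}m=c\,(p_--p_+).$$
Together with Theorem 3, this proves Theorem 4. ∎

**Proof of Theorem 1.** By $L^1$ contraction we may assume that $u(0)$ is bounded. Then $u$ is bounded by the maximum principle. We may also assume $u_+<u_-$. A Galilean change of frame adds a linear function to $f$, so we may take $c>0$. Now $U$ is a pulsating shock, with $v_p=p$, $\bar A=f$ and $m=-c\phi'$. Theorems 3 and 4 give both limits.

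To compute $\Sigma$, note that $\phi'=\nu\cdot F(\phi)$. For $\vartheta=\vartheta(s)$, the equation $\mathcal G\vartheta=-\xi\cdot(b-\sigma)$ reads
$$(\phi'\vartheta')'=-(\xi\cdot F(\phi))' .$$
It is solved by $\vartheta'=-\xi\cdot F(\phi)/\nu\cdot F(\phi)$. Under the Lax inequalities this function is bounded with all its derivatives. Inserting it in (14) gives (2). ∎

At a characteristic end state with $\xi\cdot F'(u_\pm)\neq0$, the integral in (2) diverges. This is why the general result, Theorem 3, is stated in terms of $\Gamma$.
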